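\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\Lf}{{\rm L}_f}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title[A short proof of a Jenkins-Serrin theorem]{A short proof of the Jenkins-Serrin theorem for translating horizontal graphs in $M\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Jenkins-Serrin theorem of Gama, Heinonen, de Lira and Mart\'in for horizontal translating graphs in $M\times\R$. The conditions on polygons imply that the edges carrying the value $+\infty$ form a shortest system of curves, and the coarea formula turns this into an a priori height estimate. No analysis of divergent sequences of solutions is needed.
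\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain in a Riemannian surface, bounded by finitely many vertices and by three families of open arcs, with unions $A$, $B$ and $C$. Given a positive function $f$ on the surface and a continuous function $u_0$ on $C$, the Jenkins-Serrin problem asks when one can solve
\begin{equation}\label{problem}
\begin{cases}
\Div\left(\dfrac{f^2\nabla u}{\sqrt{1+f^2|\nabla u|^2}}\right)=0 &\text{in }\Omega,\\
u=+\infty &\text{on }A,\\
u=-\infty &\text{on }B,\\
u=u_0 &\text{on }C.
\end{cases}
\end{equation}
The equation says that the graph of $u$ is minimal in the warped product with warping function $f$.

The model solution is Scherk's graph over a square. For $f\equiv1$ in the Euclidean plane, H. Jenkins and J. Serrin \cite{JS} showed that solvability is decided by inequalities between the side lengths of inscribed polygons. They solved the problem with truncated data and studied the set on which the resulting sequence diverges. J. Spruck \cite{Sp} carried this method over to constant mean curvature. U. Massari \cite{Ma} took a variational route, with hypotheses on the minimizers of a perimeter functional instead of on polygons; see also E. Giusti \cite[Chapter 16]{Gi}.

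Versions in other ambient spaces are due, among others, to B. Nelli and H. Rosenberg \cite{NR}, A. L. Pinheiro \cite{Pi}, L. Mazet, M. M. Rodr\'iguez and H. Rosenberg \cite{MRR}, and M. H. Nguyen \cite{Ng}. M. Eichmair and J. Metzger \cite{EM} treated Riemannian products, with $C=\varnothing$, by capillarity regularization and the theory of almost minimizing boundaries. E. S. Gama, E. Heinonen, J. H. de Lira and F. Mart\'in \cite[Theorem 4.1]{GHLM} solved \eqref{problem} for horizontal graphs in $M^2\times\R$ that translate under the mean curvature flow. Later A. Del Prete, J. M. Manzano and B. Nelli \cite{DMN} proved a more general theorem, for all Killing submersions, using Mazet's divergence lines. The last two proofs rely on the Plateau problem, Perron's method, local Scherk-type surfaces and the compactness theory of stable minimal surfaces. Both then describe in detail how a sequence of solutions can diverge.

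In this paper we prove the theorem of \cite{GHLM} without these tools. We show that the approximating solutions cannot diverge, in two steps. First, the conditions on polygons imply that $A$ is the only shortest system of curves in its homology class modulo $2$, apart from $B$ when $C=\varnothing$. So a system that strays from these is longer by a definite amount $\eta$. Second, the excess length of the level curves of a solution, integrated over the levels, is controlled by the area of $\Omega$. Thus away from $A$ a solution rises above its finite data by at most a constant times ${\rm Area}[\Omega]/\eta$. This estimate holds up to the edges in $B\cup C$, so an explicit logarithmic barrier gives all the boundary values. It also allows us to work with a single sequence of solutions in all cases.

The closest earlier idea is Massari's: the conclusion of the first step is essentially his hypothesis, stated for curves. Comparing level sets with shortest curves is familiar from the theory of functions of least gradient \cite{SWZ}. We have not found the height estimate, Proposition \ref{height}, in the literature. The remaining ingredients are classical and are credited where they appear. We include their proofs, so that only textbook results are quoted.

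Section \ref{sec-prelim} describes the setting. Section \ref{sec-local} contains the classical material, on finite boundary data and on the flux. The height estimate is proved in Section \ref{sec-height}, and the main result, Theorem \ref{main}, in Section \ref{sec-existence}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Translating solitons}
As in \cite{GHLM}, let $M=S\times_\rho\R$, where $S$ is a line or a circle with arclength parameter $x$, and $\rho(x)>0$ is smooth. The product metric of $M\times\R$ is $g_0=dx^2+\rho^2ds^2+dt^2$, and we put $\PP=\{s=0\}=S\times\R$. By T. Ilmanen \cite{Il}, the surfaces that translate with velocity $c\,\p_t$, $c\in\R$, are the minimal surfaces of
\[
g_c=e^{ct}g_0=h_c+f^2ds^2,\qquad h_c=e^{ct}(dx^2+dt^2),\quad f=e^{ct/2}\rho .
\]
So the horizontal graph $\{s=u(x,t)\}$ is a translating soliton exactly when $u$ satisfies the equation in \eqref{problem} on $(\PP,h_c)$.

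\subsection{Conformal geometry of $\PP$}
Put $g=f^2h_c$ and $a=f^{-2}$. The $f$-length $\Lf$, the $f$-geodesics and the $f$-convex curves of \cite{GHLM} are the length, the geodesics and the convex curves of $g$. From now on lengths, geodesics, derivatives and integrals on $\PP$ refer to $g=\langle\cdot,\cdot\rangle$. Then $g_c=ag+a^{-1}ds^2$, the $h_c$-area of $\Omega$ is $\int_\Omega a$, and the equation becomes
\begin{equation}\label{eq}
Qu:=\Div X_u=0,\qquad X_u=\frac{\nabla u}{W},\quad W=\sqrt{a^2+|\nabla u|^2}.
\end{equation}
We have $|X_u|<1$ and, by convexity of $W$ in $\nabla u$, $\langle X_u-X_w,\nabla u-\nabla w\rangle\ge0$. Moreover $|\nabla u|-\langle X_u,\nabla u\rangle\le a^2/W\le a$. Hence for $v=\zeta\,\phi(u)$, with $\zeta,\phi,\phi'\ge0$,
\begin{equation}\label{key}
|\nabla v|\le\langle X_u,\nabla v\rangle+2\phi(u)|\nabla\zeta|+a\,\zeta\,\phi'(u).
\end{equation}

\begin{Remark}\label{closed}
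Along a unit speed geodesic of $g=e^{2ct}\rho^2(dx^2+dt^2)$ one has $(e^{2ct}\rho^2t')'=c$. On a closed geodesic this forces $c=0$ and then $t'=0$. So closed geodesics occur only if $c=0$ and $S$ is a circle. They are then the circles $\{t={\rm const}\}$, which all have the same length.
\end{Remark}

We identify $\PP$ with $\R^2$ or $\R^2\setminus\{0\}$ by a diffeomorphism. Diameters, the distance $\dist$, and the closed discs $D_r(p)$ are Euclidean.

\subsection{Elliptic theory}
Besides linear Schauder theory, we use two standard facts. Let $D\subset\subset\PP$ be open.
\begin{enumerate}[(E1)]
\item If $u,w\in C^2(\overline D)$, $Qu\ge Qw$ in $D$ and $u\le w$ on $\p D$, then $u\le w$ in $D$ \cite[Theorem 10.1]{GT}.
\item Solutions of \eqref{eq} are smooth, and a $C^1$ bound in $D$ gives bounds for all derivatives on compact subsets. For solutions in $C^2(\overline D)$ the same holds on $\overline D$ if $\p D$ and the boundary values are smooth, with bounds depending also on these \cite[Theorems 13.1, 13.2 and Chapter 6]{GT}.
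\end{enumerate}

\section{Local Jenkins-Serrin theory}\label{sec-local}

\subsection{Admissible domains}

\begin{Definition}[Admissible domain]
A domain $\Omega\subset\subset\PP$ is \emph{admissible} if $\p\Omega$ consists of finitely many disjoint smooth open arcs of finite length, the \emph{edges}, and of their endpoints, the \emph{vertices}, as follows. Each edge has two endpoints and has $\Omega$ on one side. The edges are geodesics $A_i$, geodesics $B_j$, and arcs $C_k$ of nonnegative curvature with respect to the inner normal. No two $A_i$, and no two $B_j$, share an endpoint.
\end{Definition}

We write $A,B,C$ for the unions of the three families, $V$ for the set of vertices, and $V_r=\{\dist(\cdot,V)<r\}$. A \emph{cutoff} is a smooth function $\chi\colon\PP\to[0,1]$ that vanishes near $V$. There are cutoffs with $\chi=1$ outside $V_r$ and $\int|\nabla\chi|=O(r)$.

\begin{Definition}[Admissible polygon]
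An \emph{admissible polygon} is a domain $\cP\subset\Omega$ bounded by points of $V$ and finitely many disjoint \emph{sides}. Each of these has $\cP$ on one side, and is either an edge or a geodesic in $\Omega$ with its ends in $V$. We put
\[
\alpha_f(\cP)=\Lf[A\cap\p\cP],\qquad \beta_f(\cP)=\Lf[B\cap\p\cP].
\]
\end{Definition}

\begin{Definition}[Structural conditions]\label{def-struct}
Consider the inequalities
\begin{equation}\label{struct}
2\alpha_f(\cP)<\Lf[\p\cP]\quad\text{and}\quad 2\beta_f(\cP)<\Lf[\p\cP].
\end{equation}
If $C\neq\varnothing$, the \emph{structural conditions} require \eqref{struct} for every admissible polygon. If $C=\varnothing$, they require \eqref{struct} for every admissible polygon $\cP\ne\Omega$, and $\alpha_f(\Omega)=\beta_f(\Omega)$.
\end{Definition}

Near a point of an edge, or of any smooth convex boundary, let $y$ be the signed $g$-distance to the boundary, positive inside. The Hessian of $y$ is smooth, and nonpositive where $y=0$. So locally, for some constant $\Lambda$,
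\begin{equation}\label{hess}
\nabla^2y\le\Lambda|y|\,g .
\end{equation}

\begin{Lemma}\label{convex}
Let $p$ be a point of an edge.
\begin{enumerate}[(i)]
\item A geodesic in $\Ob$ that passes through $p$ lies in the edge near $p$.
\item The minimizing geodesic between two points of $\Ob$ close to $p$ lies in $\Ob$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along a unit speed geodesic $y''\le\Lambda|y|$. In (i) we have $y\ge0$, and $y=y'=0$ at $p$. If (ii) fails, then $y<0$ on a short interval and $y=0$ at its ends. In both cases two integrations over an interval of length $\delta$ give $\max|y|\le\Lambda\delta^2\max|y|$. So $y\equiv0$ there if $\delta$ is small.
\end{proof}

\subsection{Barriers}
The results up to Proposition \ref{dirichlet} hold for any smooth metric $g$ and any smooth $a>0$ on $\PP$, with $g_c=ag+a^{-1}ds^2$. We start with the usual logarithmic barrier, see \cite{Se} and \cite[Chapter 14]{GT}.

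\begin{Lemma}\label{barrier}
Let $K$ be a compact set on which $y$ is smooth and \eqref{hess} holds, and let $m>0$. For every small $\delta>0$ there is a smooth increasing function $\psi$ on $[0,\delta]$, with $\psi(0)=0$ and $\psi(\delta)\ge m$, such that
\[
Q(\xi+\psi(y))<0\quad\text{on }K\cap\{0\le y\le\delta\}
\]
whenever $|\nabla\xi|+|\nabla^2\xi|\le m$.
\end{Lemma}

\begin{proof}
Let $\psi(y)=k^{-1}\log(1+y/\epsilon)$, where $k\ge1$ and $0<\epsilon\le\delta\le1/(2k)$. Then $\psi'\ge1$, $y\psi'\le1$ and $\psi''=-k\psi'^2$. By \eqref{hess}, the function $w=\xi+\psi(y)$ satisfies
\[
\nabla^2w\le(m+\Lambda)g-k\psi'^2\,\nabla y\otimes\nabla y .
\]
With $W^2=a^2+|\nabla w|^2$, the tensor $G=W^2g-\nabla w\otimes\nabla w$ has eigenvalues $a^2$ and $W^2$. Hence
\[
W^3Qw=\langle G,\nabla^2w\rangle-a\langle\nabla a,\nabla w\rangle
\le\big(2m+2\Lambda+|\nabla a|\big)W^2-ka^2\psi'^2 .
\]
Since $W\le(a+m+1)\psi'$, this is negative for a large $k$ that does not depend on $\delta$ or $\epsilon$. Finally take $\epsilon$ so small that $\psi(\delta)\ge m$.
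\end{proof}

In particular, let $p$ lie on an edge, let $r$ be small and let $m>0$. Apply the lemma, with a larger constant, to $\xi=m\dist(\cdot,p)^2/r^2$. On the closure of $U=\Omega\cap\{\dist(\cdot,p)<r,\ y<\delta\}$ we obtain a smooth function $w$ with
\begin{equation}\label{local-barrier}
Qw<0,\qquad w\ge0,\qquad w(p)=0,\qquad w\ge m\ \text{ on }\Omega\cap\p U .
\end{equation}

\subsection{Gradient estimate}
The next proof is N. Korevaar's argument \cite{Ko}, which was extended to Killing graphs in \cite{DLR}.

\begin{Proposition}\label{gradient}
Let $D\subset\subset\PP$ be open and let $u\in C^\infty(\overline D)$ be a solution with $|u|\le m$. Then $|\nabla u|$ is bounded
\begin{enumerate}[(i)]
\item on each compact $K\subset D$, in terms of $m$, $D$ and $K$;
\item on $D$, in terms of $m$, $D$ and $\max_{\p D}|\nabla u|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The graph $\Sigma$ of $u$ is minimal for $g_c$, and $\p_s$ is a Killing field. So the normal component $\Theta=g_c(N,\p_s)=\sqrt a/W$ satisfies the Jacobi equation $\Delta^\Sigma\Theta=-(|{\rm II}|^2+{\rm Ric}(N,N))\Theta$. Let $\zeta\in C^\infty(\PP)$ and $z=s+\zeta$. There is $\Lambda$, depending only on $m$, $D$ and $\zeta$, such that on $\Sigma$
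\[
\Delta^\Sigma\Theta\le\Lambda\Theta,\qquad|\Delta^\Sigma z|\le\Lambda,\qquad 1=\p_sz\le\Lambda\big(|\nabla^\Sigma z|+\Theta\big).
\]
The second inequality uses minimality. The third comes from splitting $\p_s$ into tangential and normal parts.

Suppose that $(e^{kz}-1)/\Theta$ has a positive maximum at an interior point. There $\Delta^\Sigma e^{kz}\le\Lambda(e^{kz}-1)$, so $k^2|\nabla^\Sigma z|^2\le\Lambda(1+k)$. For a large $k=k(\Lambda)$ it follows that $\Theta\ge1/(2\Lambda)$ at this point, which bounds the maximum. For (i) take $\zeta=m+1$ on $K$ and $\zeta=-m$ on $\p D$. For (ii) take $\zeta\equiv m+1$.
\end{proof}

\subsection{Finite boundary data}
For results of the following type see \cite{Se,DHL}.

\begin{Proposition}\label{dirichlet}
Let $D\subset\subset\PP$ be open with smooth convex boundary, and let $b\in C^\infty(\overline D)$. Then \eqref{eq} has a solution $u\in C^\infty(\overline D)$ with $u=b$ on $\p D$.
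\end{Proposition}

\begin{proof}
Consider the set of $\sigma\in[0,1]$ for which there is a solution in $C^{2,1/2}(\overline D)$ with boundary values $\sigma b$. It contains $0$. It is open by the implicit function theorem, since the linearization of $Q$ has no term of order zero. By (E1) and Lemma \ref{barrier}, these solutions satisfy $|u|\le\max|b|$, and $|u-\sigma b|\le\psi(y)$ near $\p D$, with $\psi$ independent of $\sigma$. This bounds $|\nabla u|$ on $\p D$. So the set is closed, by Proposition \ref{gradient}(ii) and (E2).
\end{proof}

We shall never need the equation near the vertices, so corners can be dealt with by changing the metric there.

\begin{Lemma}\label{approx}
Let $\Omega$ be admissible, let $b$ be a smooth function on $\p\Omega\setminus V$, and let $r>0$ be small. Then there is a smooth solution $u$ of \eqref{eq} on $\Ob\setminus V_r$ with $u=b$ on $\p\Omega\setminus V_r$ and $|u|\le\sup|b|$.
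\end{Lemma}

\begin{proof}
Remove from $\Omega$ small discs about the vertices, with boundaries transverse to the edges, and round off the resulting corners. This gives a smooth open set $D$ that agrees with $\Omega$ outside $V_{r/2}$. Let $\kappa$ be the curvature of $\p D$, and extend the signed distance $y$ from a neighbourhood of $\p D$ smoothly to $\PP$. Take a cutoff with $\chi=0$ on $V_{r/2}$ and $\chi=1$ outside $V_r$. In the metric $e^{-2k(1-\chi)y}g$, which equals $g$ outside $V_r$, the curvature of $\p D$ is $\kappa+k(1-\chi)$. This is nonnegative for large $k$. Apply Proposition \ref{dirichlet} and (E1) in this metric, with boundary values $\chi b$.
\end{proof}

\subsection{Flux formula}
Let $u$ be a solution in an admissible domain $\Omega$, and put $\nu=-\nabla y$ near the edges. There is a measurable function $\theta\colon\p\Omega\to[-1,1]$ such that
\begin{equation}\label{trace}
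\lim_{\epsilon\downarrow0}\int_{\{y=\epsilon\}}\zeta\langle X_u,\nu\rangle=\int_{\p\Omega}\zeta\theta
\end{equation}
for all $\zeta\in C(\Ob)$ vanishing near $V$. Indeed, for smooth $\zeta$ the limit exists and equals $\int_\Omega\langle X_u,\nabla\zeta\rangle$, by the divergence theorem. For every $\zeta$ the integrals are at most $\int_{\p\Omega}|\zeta|+o(1)$ in absolute value. So \eqref{trace} follows by uniform approximation and the Riesz representation theorem.

On a side of an admissible polygon that lies in $\Omega$, let $\theta$ be the outer normal component of $X_u$. The \emph{flux} across a union $\gamma$ of sides is ${\rm F}_u[\gamma]=\int_\gamma\theta$. Its properties go back to \cite{JS}.

\begin{Lemma}\label{flux}
Let $\cP$ be an admissible polygon and $\gamma$ one of its sides.
\begin{enumerate}[(i)]
\item ${\rm F}_u[\p\cP]=0$.
\item If $\gamma$ is an edge on which $u\to\pm\infty$, then ${\rm F}_u[\gamma]=\pm\Lf[\gamma]$.
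\item If $\gamma\subset\Omega$, or if $\gamma$ is an edge to which $u$ extends continuously with finite values, then $|{\rm F}_u[\gamma]|<\Lf[\gamma]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For a cutoff $\chi$ we have $\int_{\p\cP}\chi\theta=\int_\cP\langle X_u,\nabla\chi\rangle$. Let $\chi\to1$ with $\int|\nabla\chi|\to0$.

(ii) Suppose that $u\to+\infty$. Let $\zeta\ge0$ be smooth and supported near a point of $\gamma$. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[1,\infty)$. The functions $v_k=\zeta\phi(u-k)$ equal $\zeta$ near $\gamma$, and tend to $0$ in $\Omega$ as $k\to\infty$. By \eqref{key}, the divergence theorem and dominated convergence,
\[
\int_\gamma\zeta\theta=\int_\Omega\langle X_u,\nabla v_k\rangle\ge\int_\Omega\langle\nu,\nabla v_k\rangle-o(1)=\int_\gamma\zeta-o(1).
\]
Hence $\theta=1$ almost everywhere on $\gamma$. For the other sign use $-u$.

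(iii) If $\gamma\subset\Omega$, use $|X_u|<1$. Otherwise take $p\in\gamma$, normalize $u(p)=1$, and take $w$ as in \eqref{local-barrier} with $m>\sup_{\Omega\cap D_r(p)}u$. Then $\zeta=(u-w)^+$, extended by zero outside $\overline U$, is continuous on $\Ob$ and locally Lipschitz in $\Omega$, and $\zeta(p)=1$. We have
\[
\Div\big(\zeta(X_u-X_w)\big)=\langle\nabla\zeta,X_u-X_w\rangle-\zeta\,Qw\ge0 .
\]
Integrating over $\{y>\epsilon\}$ and using \eqref{trace}, we get $\int_\gamma\zeta\theta\ge\int_\gamma\zeta\langle X_w,\nu\rangle>-\int_\gamma\zeta$. So $\theta>-1$ on a set of positive measure, and ${\rm F}_u[\gamma]>-\Lf[\gamma]$. The same applies to $-u$.
\end{proof}

\section{Height estimate}\label{sec-height}

In this section $\Omega$ is an admissible domain that satisfies the structural conditions, and $p_0\in\Omega$ is a fixed point.

\subsection{Shortest systems of curves}

\begin{Definition}[System]
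A \emph{system} is a finite, possibly empty, family $\Gamma$ of nonconstant rectifiable curves in $\Ob$, each closed or with both ends in $V$, such that $\Gamma+A$ is a cycle modulo $2$ with even winding number about every point of $\R^2\setminus\Ob$. Its length $\Lf[\Gamma]$ is the sum of the lengths of its curves. We denote by $E(\Gamma)$ the set of points off $\Gamma\cup\overline A$ about which the winding number is odd. It is an open subset of $\Omega$.
\end{Definition}

For example, the edges $A_i$ form a system, again called $A$, with $E(A)=\varnothing$. If $C=\varnothing$, then $B$ is a system with $E(B)=\Omega$.

Let $\ell>0$ be smaller than the distance between any two vertices, and smaller than the diameter of each of the finitely many components of $\R^2\setminus\Ob$. A closed curve winds only about points of its convex hull. So if its diameter is less than $\ell$, it does not wind about any connected set of diameter at least $\ell$ that it misses. In particular, the curves of diameter less than $\ell$ in a system, which are necessarily closed, can be deleted, and what remains is a system. We call this \emph{pruning}.

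Pruned systems of bounded length have a bounded number of curves. By the Arzel\`a-Ascoli theorem, any sequence of them has a uniformly convergent subsequence. Winding numbers are continuous and length is lower semicontinuous under this convergence. Hence the limit is a system, and shortest systems exist.

\begin{Lemma}\label{shortest}
Every shortest system traces $A$ exactly once or, if $C=\varnothing$, traces $A$ or $B$ exactly once. In particular its length is $\Lf[A]$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a shortest system. By Lemma \ref{convex}(ii), replacing a small subarc away from $V$ by the minimizing geodesic with the same ends gives another system. So the curves of $\Gamma$ are geodesics away from $V$. Cut them at the vertices. There are finitely many pieces, since the lengths of geodesics with both ends in $V$ have a positive lower bound. By Lemma \ref{convex}(i), each piece is a whole edge, a geodesic in $\Omega$ with ends in $V$, or a closed geodesic in $\Omega$.

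The pieces are simple and disjoint. Indeed, suppose that two branches pass through a point outside $V$, transversally or not. Cut them there and rejoin the four ends so as to create a corner. This changes neither the length nor the cycle modulo $2$. It thus gives a shortest system that is not geodesic away from $V$, which is impossible.

Assume first that no piece is a closed geodesic in $\Omega$. The parity of the winding number of $\Gamma+A$ changes exactly across the pieces of $\Gamma\setminus A$ and the edges of $A\setminus\Gamma$. So the components $\cP$ of $E(\Gamma)$ are admissible polygons with these arcs as sides, and each arc is a side of exactly one of them. Therefore
\[
\sum_{\cP}\big(\Lf[\p\cP]-2\alpha_f(\cP)\big)=\Lf[\Gamma\setminus A]-\Lf[A\setminus\Gamma]=\Lf[\Gamma]-\Lf[A]\le0 .
\]
By the structural conditions, either $E(\Gamma)=\varnothing$, and then $\Gamma=A$, or else $C=\varnothing$ and $E(\Gamma)=\Omega$, and then $\Gamma=B$.

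Finally, suppose that some pieces are closed geodesics in $\Omega$. By Remark \ref{closed} we can translate each of them in $t$ until it first meets $\p\Omega$, and we still have a shortest system. By Lemma \ref{convex}(i) each translated circle contains a vertex, so the previous paragraph applies to the new system. This is absurd, because neither $\overline A$ nor $\overline B$ contains a circle.
\end{proof}

\begin{Lemma}[Length gap]\label{gap}
For each $r>0$ there is $\eta>0$ such that $\Lf[\Gamma]\ge\Lf[A]+\eta$ for every system $\Gamma$ with the following two properties.
\begin{enumerate}[(i)]
\item $E(\Gamma)$ contains a path of diameter at least $r$ that starts at a point $p$ with $\dist(p,A)\ge r$.
\item If $C=\varnothing$, then $\Omega\setminus(E(\Gamma)\cup\Gamma)$ contains a path of diameter at least $r$ that starts at $p_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Otherwise there are such systems $\Gamma_n$, with points $p_n$, $n\ge1$, for which $\Lf[\Gamma_n]\to\Lf[A]$. Prune them, with $\ell<r$. This does not change the winding numbers along the paths. A subsequence now converges to a shortest system $\Gamma$, and $p_n\to p\notin\overline A$. If $\Gamma$ traces $A$, then the winding number about $p_n$ is even for large $n$, contrary to (i). If $C=\varnothing$ and $\Gamma$ traces $B$, then the winding number about $p_0$ is odd for large $n$, contrary to (ii).
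\end{proof}

\subsection{Level curves}

\begin{Proposition}[Height estimate]\label{height}
Let $0<2r<\dist(p_0,\p\Omega)$. There are $H>0$ and $\epsilon\in(0,r)$ with the following property. Let $u$ be a smooth solution on $\Ob\setminus V_\epsilon$ and let $T\in\R$. Suppose that $u<T$ on $(B\cup C)\setminus V_\epsilon$ and, if $C=\varnothing$, that $u(p_0)<T$. Then
\[
u(p)\le T+H\quad\text{for all }p\in\Omega\text{ with }\dist(p,A\cup V)\ge2r .
\]
\end{Proposition}

\begin{proof}
Take $\eta$ from Lemma \ref{gap} and put $H=5\eta^{-1}\int_\Omega a$. Choose a cutoff with $\chi=1$ outside $V_r$ and $\int|\nabla\chi|\le\eta/4$, and then $\epsilon$ such that $\chi=0$ on $V_{2\epsilon}$. We may assume that $T=0$. Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,0]$, $\phi=1$ on $[H,\infty)$ and $0\le\phi'\le2/H$. The function $v=\chi\phi(u)$ is smooth on $\Ob$, and vanishes on $B\cup C$ and near $V$. By the divergence theorem $\int_\Omega\langle X_u,\nabla v\rangle\le\int_Av$. So \eqref{key} gives
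\begin{equation}\label{excess}
\int_\Omega|\nabla v|-\int_Av\le2\int_\Omega|\nabla\chi|+\frac2H\int_\Omega a<\eta .
\end{equation}

Almost every $\lambda\in(0,1)$ is a regular value of $v$ and of $v|_A$. For such $\lambda$ the set
\[
\Gamma_\lambda=\{v=\lambda\}\cup\big(\overline A\cap\{v\le\lambda\}\big)
\]
consists of finitely many closed curves and arcs with ends in $V$, and $\Gamma_\lambda+A$ is the boundary of $\{v>\lambda\}$ modulo $2$. Thus $\Gamma_\lambda$ is a system, and $E(\Gamma_\lambda)=\Omega\cap\{v>\lambda\}$. By the coarea formula and \eqref{excess},
\begin{equation}\label{mean}
\int_0^1\Lf[\Gamma_\lambda]\,d\lambda=\int_\Omega|\nabla v|+\int_A(1-v)<\Lf[A]+\eta .
\end{equation}

Now suppose that $u(p)>H$ and $\dist(p,A\cup V)\ge2r$. Since $u<0$ on $\p\Omega\cap D_r(p)$, (E1) shows that the component of $\Omega\cap\{u>H\}$ containing $p$ is not contained in $D_r(p)$. So a path in $\Omega\cap\{v=1\}$ joins $p$ to $\p D_r(p)$. In the same way, if $C=\varnothing$, the component of $\{u<0\}$ containing $p_0$ gives a path in $\Omega\cap\{v=0\}$ from $p_0$ to $\p D_r(p_0)$. Hence Lemma \ref{gap} applies to almost every $\Gamma_\lambda$, and this contradicts \eqref{mean}.
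\end{proof}

\section{Existence of Jenkins-Serrin graphs}\label{sec-existence}

A \emph{Jenkins-Serrin solution} with data $u_0\colon C\to\R$ is a solution of \eqref{eq} in $\Omega$ that tends to $+\infty$ at each point of $A$, to $-\infty$ at each point of $B$, and to $u_0(p)$ at each point $p$ of $C$.

\begin{Theorem}[Existence]\label{main}
Let $\Omega\subset\PP$ be an admissible domain.
\begin{enumerate}[(a)]
\item Let $C\ne\varnothing$ and let $u_0\colon C\to\R$ be continuous. A Jenkins-Serrin solution with data $u_0$ exists if and only if \eqref{struct} holds for every admissible polygon.
\item Let $C=\varnothing$. A Jenkins-Serrin solution exists if and only if $\alpha_f(\Omega)=\beta_f(\Omega)$ and \eqref{struct} holds for every admissible polygon $\cP\ne\Omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume the structural conditions. For large $n$, Lemma \ref{approx} gives a solution $u_n$ on $\Ob\setminus V_{1/n}$ with boundary values $n$ on $A$, $-n$ on $B$, and within $1/n$ of $u_0$ on $C$. If $C=\varnothing$, we subtract a constant so that $u_n(p_0)=0$. In that case $u_n$ lies between the constants $u_n|_B\le0$ and $u_n|_A\ge0$.

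For fixed $\epsilon$ and large $n$, the $u_n$ are uniformly bounded above on the compact set $(B\cup C)\setminus V_\epsilon$. So by Proposition \ref{height} they are uniformly bounded above near each point of $\Omega\cup B\cup C$. Exchanging $A$ with $B$ and $u_n$ with $-u_n$, we see that they are uniformly bounded below near each point of $\Omega\cup A\cup C$. By Proposition \ref{gradient}(i) and (E2), a subsequence converges smoothly on compact subsets of $\Omega$ to a solution $u$.

Let $p\in B\cup C$ and $\lambda\in\R$. Suppose that, for some small $r$ and all large $n$, we have $u_n\le\lambda$ on $\p\Omega\cap D_r(p)$. Choose $m>0$ such that $u_n\le\lambda+m$ on $\Omega\cap D_r(p)$ for large $n$, and take $w$ as in \eqref{local-barrier}. By (E1) we have $u_n\le\lambda+w$ in $U$. Hence
\begin{equation}\label{limsup}
\limsup_{q\to p}u(q)\le\lambda .
\end{equation}
The symmetric lower bound holds at the points of $A\cup C$.

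\smallskip
\noindent\textbf{Case $C\neq\varnothing$.} In \eqref{limsup} we may take any $\lambda$ if $p\in B$, and any $\lambda>u_0(p)$ if $p\in C$. With the lower bounds, this shows that $u$ is a Jenkins-Serrin solution.

\smallskip
\noindent\textbf{Case $C=\varnothing$.} Along a further subsequence, $u_n|_A\to m_A\in[0,+\infty]$ and $u_n|_B\to m_B\in[-\infty,0]$. At least one limit is infinite, since $u_n|_A-u_n|_B=2n$. From $m_B\le u\le m_A$, \eqref{limsup} and the lower bound, we get $u\to m_A$ on $A$ and $u\to m_B$ on $B$. If one limit were finite, Lemma \ref{flux}(ii), (iii) and $\Lf[A]=\Lf[B]$ would give $|{\rm F}_u[A]|\ne|{\rm F}_u[B]|$. This contradicts ${\rm F}_u[\p\Omega]=0$, so both limits are infinite.

\smallskip
Conversely, let $u$ be a Jenkins-Serrin solution and $\cP$ an admissible polygon. Unless $\cP=\Omega$ and $C=\varnothing$, some side of $\cP$ lies in $\Omega$ or in $C$. Then Lemma \ref{flux} gives
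\[
\alpha_f(\cP)={\rm F}_u[A\cap\p\cP]=-{\rm F}_u[\p\cP\setminus A]<\Lf[\p\cP]-\alpha_f(\cP),
\]
and likewise for $\beta_f(\cP)$. If $C=\varnothing$, the same lemma gives $0={\rm F}_u[\p\Omega]=\alpha_f(\Omega)-\beta_f(\Omega)$.
\end{proof}

\begin{Remark}
Theorem \ref{main} contains \cite[Theorem 4.1]{GHLM}, in the numbering of the arXiv version. There the data are also assumed to be bounded below when $B=\varnothing$, and bounded above when $A=\varnothing$. The exception $\cP\ne\Omega$ in (b) is implicit there. It is necessary, because $\alpha_f(\Omega)+\beta_f(\Omega)=\Lf[\p\Omega]$ when $C=\varnothing$.
\end{Remark}

\begin{Remark}
The special form of $h_c$ and $f$ was used only through Remark \ref{closed}. So the proof solves \eqref{problem} for any smooth metric and warping function on an open subset of the plane, provided that closed geodesics in $\Omega$ are allowed as sides of admissible polygons.
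\end{Remark}

\end{document}
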